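# A short proof of the existence of ground states for scalar field equations with a variable exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iannizzotto, Perera and Squassina proved that a nonlocal scalar field equation with variable exponent $p(x)$ has a positive ground state when $\lambda_1<(p^-/p^\infty)^{2/p^\infty}\lambda_1^\infty$. Their proof uses a profile decomposition of Palais–Smale sequences. We give a short direct proof, based on the identity $a+b=\max(a,b)+\min(a,b)$ and dominated convergence. It needs only $\lambda_1<\lambda_1^\infty$, which is the optimal condition for compactness.

## 1. Introduction

Let $N\ge2$. Put $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N=2$. Throughout, $V\in L^\infty(\mathbb R^N)$, the function $p:\mathbb R^N\to\mathbb R$ is measurable, and

$$
\lim_{|x|\to\infty}V(x)=V^\infty>0,\qquad \lim_{|x|\to\infty}p(x)=p^\infty,\qquad 2<p^-:=\inf p\le p^+:=\sup p<2^*. \tag{1}
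$$

Integrals are over $\mathbb R^N$ unless otherwise indicated. For $u\in H:=H^1(\mathbb R^N)$ define

$$
J(u)=\int\big(|\nabla u|^2+Vu^2\big),\qquad \|u\|^2=\int\big(|\nabla u|^2+V^\infty u^2\big),\qquad \Phi(u)=\int\frac{|u|^{p(x)}}{p(x)},
$$

$$
I(u)=\inf\{\gamma>0:\Phi(u/\gamma)\le1\},\qquad I^\infty(u)=\Big(\int\frac{|u|^{p^\infty}}{p^\infty}\Big)^{1/p^\infty}.
$$

Let $\mathcal M=\{u\in H:I(u)=1\}$ and

$$
\lambda_1=\inf_{u\in\mathcal M}J(u),\qquad \lambda_1^\infty=\inf\{\|u\|^2:u\in H,\ I^\infty(u)=1\}.
$$

By the Sobolev inequality, $\lambda_1^\infty>0$. The number $\lambda_1$ may have either sign. The minimizers for $\lambda_1$ are the *ground states* of

$$
-\Delta u+V(x)u=\lambda\,\frac{|u|^{p(x)-2}u}{\int|u|^{p(x)}},\qquad u\in H. \tag{2}
$$

**Theorem.** *Assume (1). Then $-\infty<\lambda_1\le\lambda_1^\infty$. If $\lambda_1<\lambda_1^\infty$, then every minimizing sequence for $\lambda_1$ has a subsequence that converges in $H$, and $\lambda_1$ is attained at a positive function $w\in C^1(\mathbb R^N)$, which solves (2) weakly with $\lambda=\lambda_1$.*

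### Previous results

For constant $p$, existence under the condition $\lambda_1<\lambda_1^\infty$ is due to Lions [9]. For variable $p$, the best result I know of is the main theorem of Iannizzotto, Perera and Squassina [7, Theorem 1.1]. For continuous $p$ satisfying (1), it gives $-\infty<\lambda_1\le\lambda_1^\infty$, and it gives a positive $C^1$ minimizer provided that

$$
\lambda_1<\Big(\frac{p^-}{p^\infty}\Big)^{2/p^\infty}\lambda_1^\infty. \tag{3}
$$

The proof in [7] is the only one I have found. It differentiates the norm $I$, applies Solimini's profile decomposition [12] to Palais–Smale sequences, and identifies the equation solved by each profile. It then proves a variable exponent version of the Benci–Cerami splitting lemma [2] and uses (3) to exclude profiles at infinity.

### What is new

Since $p^-\le p^\infty$, the Theorem contains [7, Theorem 1.1]. It removes both the factor in (3) and the continuity assumption on $p$.

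The main contribution is the proof. We take any minimizing sequence and let $m\ge 0$ and $d\ge 0$ be the amounts of $I^2$ and of $J$ lost in the weak limit. We show that

$$
\lambda_1^\infty m\le d\le\lambda_1m,
$$

which forces $m=d=0$, whatever the sign of $\lambda_1$. Beyond basic integration theory and weak compactness in $H$, the existence proof uses only the Sobolev and Rellich theorems. It needs no Palais–Smale sequences, profile decomposition, concentration–compactness lemma, Brezis–Lieb lemma or cut-off functions. It does not need a solution of the limit problem.

### Sources of the ideas

Splitting a minimizing sequence into its weak limit and a remainder is the method of Lieb [8] and Brezis–Nirenberg [5]; see the survey [11]. That method normally relies on the Brezis–Lieb lemma [4]. One could use its variable exponent form here (see [1, Proposition 2.5]) and then convert from $\Phi$ to $I$. Lemma 1 below replaces both steps by one inequality for two fixed functions.

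The ingredients of Lemma 1 are familiar in Banach lattice theory. They are an upper 2-estimate [10, §1.f] and the use of $\min(|f|,|g|)$ to measure overlap, as in Borwein–Sims [3]. The elementary bounds in Step 1 below, and the passage from $\Phi$ to $I$ at the end of Lemma 2, follow the ideas of [7]. We prove them in full and use no result of [7].

## 2. Two lemmas

Fix $r\in(p^+,2^*)$. By the Sobolev inequality, $H$ embeds continuously in $X:=L^2\cap L^r$. Since $t^{p(x)}\le t^2+t^r$ for $t\ge0$, the even convex functional $\Phi$ is finite on $X$. For $f\ne0$, the function $\gamma\mapsto\Phi(f/\gamma)$ is continuous and decreases strictly from $\infty$ to $0$. Hence the gauge $I$ is a norm on $X$, and for $\gamma>0$,

$$
I(f)\le\gamma\iff\Phi(f/\gamma)\le1,\qquad I(f)=\gamma\iff\Phi(f/\gamma)=1. \tag{4}
$$

Clearly $|f|\le|g|$ implies $I(f)\le I(g)$. We write $\vee$ and $\wedge$ for the pointwise maximum and minimum.

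**Lemma 1.** *For all $f,g\in X$,*

$$
I(f+g)\le\sqrt{I(f)^2+I(g)^2}+I\big(|f|\wedge|g|\big).
$$

*Proof.* We may assume that $a=I(f)$ and $b=I(g)$ are positive. Put $\gamma=\sqrt{a^2+b^2}$. Since $p\ge2$ and $a,b\le\gamma$,

$$
\Phi\Big(\frac{|f|\vee|g|}{\gamma}\Big)\le\Phi\Big(\frac f\gamma\Big)+\Phi\Big(\frac g\gamma\Big)\le\frac{a^2}{\gamma^2}\,\Phi\Big(\frac fa\Big)+\frac{b^2}{\gamma^2}\,\Phi\Big(\frac gb\Big)=1.
$$

Thus $I(|f|\vee|g|)\le\gamma$. Now apply $I$ to $|f+g|\le(|f|\vee|g|)+(|f|\wedge|g|)$. ∎

**Lemma 2.** *If $v_k\rightharpoonup0$ in $H$, then $J(v_k)=\|v_k\|^2+o(1)$ and $I(v_k)=I^\infty(v_k)+o(1)$.*

*Proof.* If $h\in L^\infty$ tends to $0$ at infinity, then

$$
\int|h|\,\big(v_k^2+|v_k|^r\big)\to0. \tag{5}
$$

Indeed, the integral outside a large ball is uniformly small because $(v_k)$ is bounded in $X$. The integral over the ball tends to $0$ by Rellich's theorem. Taking $h=V-V^\infty$ gives the first claim.

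Since $2<p^-\le p^+<r$, for $t>0$ and $s\in[p^-,p^+]$ we have

$$
|\partial_s(t^s/s)|\le t^s(1+|\log t|)\le C(t^2+t^r).
$$

The mean value theorem and (5) with $h=p-p^\infty$ therefore give, for each fixed $\gamma>0$,

$$
\Phi(v_k/\gamma)=\big(I^\infty(v_k)/\gamma\big)^{p^\infty}+o(1).
$$

As $I^\infty(v_k)$ is bounded, it suffices to consider subsequences along which it has a limit $\ell$. By (4), we eventually have $I(v_k)\le\gamma$ if $\gamma>\ell$, and $I(v_k)>\gamma$ if $0<\gamma<\ell$. Hence $I(v_k)\to\ell$. ∎

## 3. Proof of the Theorem

**Step 1: bounds on $\lambda_1$.** Choose a ball $B$ outside which $V\ge V^\infty/2$. For $u\in\mathcal M$ we have $\int_Bu^2\le\int_B(1+|u|^p)\le|B|+p^+$. Hence

$$
J(u)\ge\tfrac12\|u\|^2+\int_B\big(V-\tfrac12V^\infty\big)u^2\ge\tfrac12\|u\|^2-C\qquad(u\in\mathcal M). \tag{6}
$$

So $\lambda_1>-\infty$, and minimizing sequences are bounded. By homogeneity,

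$$
\lambda_1I(u)^2\le J(u),\qquad \lambda_1^\infty I^\infty(u)^2\le\|u\|^2\qquad(u\in H). \tag{7}
$$

Let $\varphi\in H$ satisfy $I^\infty(\varphi)=1$. The translates $\varphi_k=\varphi(\cdot-ke_1)$ tend weakly to $0$, so Lemma 2 gives $I(\varphi_k)\to1$ and $J(\varphi_k)\to\|\varphi\|^2$. By (7), $\lambda_1\le\|\varphi\|^2$. Thus $\lambda_1\le\lambda_1^\infty$.

**Step 2: compactness.** Assume $\lambda_1<\lambda_1^\infty$, and let $u_k\in\mathcal M$ satisfy $J(u_k)\to\lambda_1$. By (6) and Rellich's theorem, after passing to a subsequence we can write $u_k=u+v_k$ with

$$
v_k\rightharpoonup0\ \text{ in }H,\qquad v_k\to0\ \text{ a.e.},\qquad \|v_k\|^2\to d. \tag{8}
$$

Fatou's lemma gives $\Phi(u)\le1$, so $m:=1-I(u)^2\ge0$.

Since $J$ is a bounded quadratic form, $J(u_k)=J(u)+J(v_k)+o(1)$. By Lemma 2 and (7), it follows that $\lambda_1=J(u)+d\ge\lambda_1(1-m)+d$. That is,

$$
d\le\lambda_1m. \tag{9}
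$$

The functions $|u|\wedge|v_k|$ are bounded by $|u|$ and tend to $0$ a.e. By dominated convergence, $\Phi\big((|u|\wedge|v_k|)/\gamma\big)\to0$ for every $\gamma>0$. So (4) gives

$$
I\big(|u|\wedge|v_k|\big)\to0. \tag{10}
$$

Lemma 1 now yields $1=I(u+v_k)\le\sqrt{I(u)^2+I(v_k)^2}+o(1)$. By Lemma 2 and (7), $\limsup I(v_k)^2\le d/\lambda_1^\infty$. Hence $1\le I(u)^2+d/\lambda_1^\infty$. That is,

$$
\lambda_1^\infty m\le d. \tag{11}
$$

Since $\lambda_1<\lambda_1^\infty$ and $m\ge0$, inequalities (9) and (11) force $m=d=0$. Thus $u_k\to u$ in $H$, $u\in\mathcal M$, and $J(u)=\lambda_1$.

**Step 3: regularity and positivity.** This step is standard. It uses two facts from linear elliptic theory.

* **(R)** If $w\in L^1_{\rm loc}$ and $\Delta w\in L^s_{\rm loc}$ with $1<s<\infty$, then $w\in W^{2,s}_{\rm loc}$. This is [6, Theorem 9.9] together with Weyl's lemma.
* **(H)** If $0\le w\in H$ solves $-\Delta w+b(x)w=0$ weakly, with $b\in L^\infty_{\rm loc}$, then $\sup_Bw\le C_B\inf_Bw$ on every ball $B$. This is Harnack's inequality [6, Theorem 8.20].

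The function $w=|u|$ also minimizes $J$ on $\mathcal M=\{\Phi=1\}$. Since $t^{p(x)-1}\le t+t^{r-1}$ for $t\ge0$, the functional $\Phi$ is $C^1$ on $H$. Moreover $\Phi'(w)w=\int w^p>0$. The Lagrange multiplier rule gives

$$
-\Delta w+Vw=\kappa\,w^{p-1}
$$

for some $\kappa\in\mathbb R$. Testing with $w$ gives $\kappa=\lambda_1/\int w^p$, so $w$ solves (2) with $\lambda=\lambda_1$.

In particular, $|\Delta w|\le C(1+w^{r-1})$. Suppose that $w\in L^s_{\rm loc}$ with $r\le s<\infty$. By (R) and the Sobolev embedding, $w\in L^\sigma_{\rm loc}$ for every $\sigma\in[1,\infty)$ with $1/\sigma\ge(r-1)/s-2/N$. Now

$$
\frac{r-1}s-\frac2N\le\frac1s-\delta,\qquad\text{where }\ \delta:=\frac2N-\frac{r-2}r,
$$

and $\delta>0$ because $r<2^*$. Starting from $s=r$, finitely many iterations give $w\in L^s_{\rm loc}$ for all finite $s$. By (R), $w\in W^{2,s}_{\rm loc}$ for some $s>N$, and so $w\in C^1(\mathbb R^N)$.

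Finally, (H) applies with $b=V-\kappa w^{p-2}$. Since $w\not\equiv0$, it gives $w>0$ everywhere. ∎

## 4. Complements

The proof of the Theorem is complete, and nothing in this section is needed for it. Below, $B_n$ is the ball of radius $n$ centered at $0$.

### The threshold is optimal

Suppose that $\lambda_1=\lambda_1^\infty$. Choose $\varphi_k\in C_c^\infty(\mathbb R^N)$ with $I^\infty(\varphi_k)=1$ and $\|\varphi_k\|^2\to\lambda_1^\infty$, translated so that $\varphi_k$ vanishes on $B_k$. Then $\varphi_k\rightharpoonup0$. By Lemma 2, $\varphi_k/I(\varphi_k)$ is a minimizing sequence for $\lambda_1$ that tends weakly to $0$, and it has no convergent subsequence. So minimizing sequences are all relatively compact *if and only if* $\lambda_1<\lambda_1^\infty$.

Existence can also fail at equality. If $p$ is constant and $V>V^\infty$ everywhere, then $J(u)>\|u\|^2\ge\lambda_1^\infty\ge\lambda_1$ for every $u\in\mathcal M$.

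### The improvement over (3) is strict

Fix $p$ and $V^\infty$. We show that every number below $\lambda_1^\infty$ equals $\lambda_1$ for some admissible $V$. Thus, whenever $p^-<p^\infty$, the Theorem covers potentials for which (3) fails.

Let $\ell_n(t)$ be the value of $\lambda_1$ for $V=V^\infty+t\mathbf 1_{B_n}$. The function $\ell_n$ is an infimum of affine functions and is finite on $\mathbb R$, so it is concave and continuous. It tends to $-\infty$ as $t\to-\infty$. Choose $u_n\in\mathcal M$ with

$$
\|u_n\|^2+n\int_{B_n}u_n^2\le\ell_n(n)+\frac1n\le\lambda_1^\infty+1.
$$

Then $u_n\rightharpoonup0$, so $I^\infty(u_n)\to1$ by Lemma 2. By (7), $\liminf\ell_n(n)\ge\lambda_1^\infty$. The intermediate value theorem, applied to $\ell_n$ for large $n$, proves the claim.

### The Palais–Smale condition

In [7, Theorem 3.5], the Palais–Smale condition for $J|_{\mathcal M}$ is proved at levels below the right-hand side of (3). The same factor can be removed there.

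**Proposition.** *Assume (1) and let $c<\lambda_1^\infty$. Let $u_k\in\mathcal M$ and put $W_k=|u_k|^{p-2}/\int|u_k|^p$. Suppose that $J(u_k)\to c$ and that, for some $\mu_k\in\mathbb R$,*

$$
-\Delta u_k+Vu_k-\mu_kW_ku_k\to0\quad\text{in }H^{-1}(\mathbb R^N). \tag{12}
$$

*Then $(u_k)$ has a subsequence that converges in $H$.*

*Proof.* By (6), $(u_k)$ is bounded. So we may assume that $u_k=u+v_k$ with (8), and hence with (10). Testing (12) with $u_k$ gives $\mu_k\to c$.

For $z\in X$, Young's inequality gives $|u_k|^{p-2}z^2\le(1-\frac2p)|u_k|^p+\frac2p|z|^p$. If $\Phi(z)=1$, the right-hand side has integral $\int|u_k|^p$, because $\Phi(u_k)=1$. By homogeneity,

$$
\int W_kz^2\le I(z)^2\qquad(z\in X). \tag{13}
$$

Since $|uv_k|\le(|u|+|v_k|)(|u|\wedge|v_k|)$, the Cauchy–Schwarz inequality, (13) and (10) give $\int W_k|uv_k|\to0$. Now test (12) with $v_k$, and use Lemma 2, (13) and (7):

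$$
\|v_k\|^2=\mu_k\int W_kv_k^2+o(1)\le\frac{\max(c,0)}{\lambda_1^\infty}\,\|v_k\|^2+o(1).
$$

Since $\max(c,0)<\lambda_1^\infty$, we conclude that $v_k\to0$ in $H$. ∎
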